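\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{prob*}{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}
\newcommand{\used}{{\blacktriangleleft}}
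\newcommand{\new}{{\circ}}

\title[Splitting and undecidability in magnitude homology]{Diagonality in magnitude homology:\\ a splitting criterion and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth and Willerton asked for a graph-theoretic characterization of the graphs whose magnitude homology is concentrated on the diagonal.
Misawa, Nishimura, Saito, and Tanaka recently gave a sufficient condition, called reducivity.
We introduce a strictly weaker sufficient condition, based on splitting sets of vertices.
We then prove that no condition that can be checked by an algorithm is both necessary and sufficient.
Diagonality is undecidable, and in fact $\Pi^0_1$-complete, for graphs of diameter $2$ and for bipartite graphs of diameter $3$.
Both diameters are the smallest possible.
We also determine the sets of characteristics in which a distance algebra can fail to be Koszul.
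As a consequence, the magnitude homology of a single finite graph can contain torsion of every prime order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The magnitude of a finite connected graph $G$ is a power series built from its shortest-path metric \cite{Lei19}.
It is the graded Euler characteristic of the magnitude homology groups $\MH_{n,\ell}(G)$ of Hepworth and Willerton \cite{HW17}.
When these groups vanish for $n\ne\ell$, the graph is called \emph{diagonal}, and the groups can be read off from the magnitude.
Asao and Ivanov \cite{AI24} identified magnitude homology with Tor over the distance algebra.
Building on this, Ivanov and Mukoseev \cite{IM26} proved that diagonality amounts to the Koszulity of that algebra over all fields.
The following question dates from the beginning of the subject.

\begin{prob*}[{\cite[Section~1.5]{HW17}}]
Is there a graph-theoretic characterization of diagonal graphs?
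\end{prob*}

Sufficient conditions were found by Hepworth and Willerton \cite{HW17}, Gu \cite{Gu18}, Bottinelli and Kaiser \cite{BK21}, and Tajima and Yoshinaga \cite{TY23}.
The work closest to ours is that of Misawa, Nishimura, Saito, and Tanaka \cite{MNST26}.
Their main theorem says that \emph{reducive} graphs are diagonal.
It applies to weakly modular graphs and to basis graphs of even $\Delta$-matroids and of $q$-matroids.
In the other direction, Koizumi \cite{Koi26} showed that vanishing off the diagonal up to a fixed homological degree does not imply diagonality.

In this paper, we first extend the main theorem of \cite{MNST26} to a strictly larger class of graphs.
We then show that no extension of this kind can reach all diagonal graphs.
This answers the problem in the negative, provided that a characterization is required to be checkable by an algorithm.

\smallskip
\paragraph{\textit{Splittable graphs}}
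A \emph{splitting} of a set $S$ of vertices consists of a partition $S=S'\sqcup S''$ and a set $R$, with $S',S'',R$ nonempty, such that
\begin{equation}\label{eq:split}
\max\{d(S',x),d(S'',x)\}=1+d(R,x)\qquad\text{for every vertex }x.
\end{equation}
We call a graph \emph{splittable} if its closed neighborhoods belong to a family of sets in which every member with at least two elements has a splitting within the family.

\begin{mainthm}[Theorem~\ref{thm:split}, Propositions~\ref{prop:red} and~\ref{prop:strict}]\label{A}
Splittable graphs are diagonal.
All reducive graphs are splittable, and infinitely many splittable graphs are not reducive.
\end{mainthm}

The definition is modeled on Koszul filtrations \cite{CTV01} and constructible monomial ideals \cite{Olt07}.
The proof uses the tiled order of a graph, whose relation to the distance algebra is described by Chan and Xing \cite{CX26}.

\smallskip
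\paragraph{\textit{Undecidability}}
Reducivity and splittability can be tested in finite time.
Our main result is that diagonality cannot.
We say that a graph is \emph{$\F$-diagonal} if its magnitude homology with coefficients in the field $\F$ vanishes off the diagonal.

\begin{mainthm}\label{B}
No algorithm decides whether a finite graph is diagonal.
More precisely, this problem is $\Pi^0_1$-complete on each of the following classes:
\begin{enumerate}[(i)]
\item graphs of diameter $2$;
\item bipartite graphs of diameter $3$.
\end{enumerate}
The same holds for $\F$-diagonality, for every fixed field $\F$.
\end{mainthm}

Here $\Pi^0_1$-complete means computably equivalent, under many-one reductions, to the complement of the halting problem.
The diameters cannot be lowered, since complete graphs and complete bipartite graphs are diagonal \cite{HW17}.

Weakly modular graphs are defined by a triangle condition and a quadrangle condition, and together these imply diagonality \cite{MNST26}.
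The quadrangle condition is automatic in diameter $2$, and the triangle condition is vacuous for bipartite graphs.
So diagonality is undecidable under either condition alone.
Moreover, every computably enumerable list of decidable sufficient conditions misses infinitely many diagonal graphs (Corollary~\ref{cor:limits}).

\smallskip
\paragraph{\textit{Quadratic systems}}
Anick \cite[Theorem~3.1]{Ani85} proved that, in characteristic zero, it is undecidable whether a set of quadratic elements of a free algebra is strongly free, or \emph{inert}.
This is the algebraic precedent for Theorem~\ref{B}.
It does not apply directly to graphs, which leave no freedom in the choice of relations.
Each ordered pair of vertices at distance $2$ imposes one relation, the sum of all shortest paths joining them \cite[Theorem~6.2]{Hep22}.
The main step of our proof shows that these special relations can simulate arbitrary quadratic relations with coefficients $0$ and $1$.

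\begin{mainthm}[Theorem~\ref{thm:real}]\label{C}
From any finite system of noncommutative quadratic relations with coefficients $0$ and $1$, one can compute a graph of diameter $2$ that is $\F$-diagonal for exactly those fields $\F$ over which the system is inert.
\end{mainthm}

We combine this with a direct simulation of Turing machines that works in all characteristics at once, so we do not use Anick's theorem.

\smallskip
\paragraph{\textit{Dependence on the characteristic}}
Let $\operatorname{Bad}(G)$ be the set of characteristics of the fields $\F$ for which $G$ is not $\F$-diagonal.
Equivalently, these are the characteristics in which the distance algebra is not Koszul.

\begin{mainthm}\label{D}
The sets $\operatorname{Bad}(G)$ are exactly the computably enumerable sets of primes and the set of all characteristics.
Each of them occurs for a graph of diameter $2$.
In particular, there is a finite graph whose magnitude homology contains an element of order $p$ for every prime $p$.
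\end{mainthm}

Torsion in the magnitude homology of graphs was found in \cite{KY21,SS21}, where the graph depends on the prescribed torsion.
The last assertion is an analogue of Anick's loop space with torsion of all orders \cite{Ani86}.

\smallskip
\paragraph{\textit{Organization of the paper}}
Section~\ref{sec:pre} fixes notation and records a change-of-rings lemma.
Section~\ref{sec:split} proves Theorem~\ref{A} and shows that diagonality is invariant under a bipartite doubling.
Section~\ref{sec:real} proves Theorem~\ref{C}.
Section~\ref{sec:undec} gives the simulation of Turing machines and deduces Theorems~\ref{B} and~\ref{D}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Graphs are finite, simple, and undirected, and they are connected unless we say otherwise.
For a graph $G$ with vertex set $V$, let $d$ be the shortest-path distance and $\Gamma(u)$ the set of neighbors of $u$.
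For $\emptyset\ne S\subseteq V$, put
\[
d(S,x)=\min_{s\in S}d(s,x),\qquad N[S]=\{x\in V\mid d(S,x)\le1\}.
\]
We drop the braces around singletons.
The set $S$ is \emph{dominating} if $N[S]=V$.
The letter $\F$ always denotes a field, and $X^*$ is the set of finite words in an alphabet $X$.

\subsection{Magnitude homology and distance algebras}
The group $\MC_{n,\ell}(G)$ is free abelian on the sequences $(x_0,\dots,x_n)$ with $x_{i-1}\ne x_i$ and $\sum_i d(x_{i-1},x_i)=\ell$.
The differential is $\sum_{i=1}^{n-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if this preserves $\ell$ and is zero otherwise.
The homology of this complex is $\MH_{n,\ell}(G)$, and that of $\MC(G)\otimes\F$ is $\MH_{n,\ell}(G;\F)$.

The groups $\MH_{n,\ell}(G)$ are finitely generated and computable.
They vanish for $n>\ell$ and are free for $n=\ell$.
The universal coefficient theorem therefore gives the following.

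\begin{lemma}\label{lem:uct}
A graph is diagonal if and only if it is $\F$-diagonal for every $\F$.
Whether it is $\F$-diagonal depends only on the characteristic of $\F$.
If it is not $\mathbb{Q}$-diagonal, then it is not $\F$-diagonal for any $\F$.
\end{lemma}

We consider nonnegatively graded $\F$-algebras $\Lambda$ for which $\Lambda_0$ is a finite product of copies of $\F$.
Such an algebra is \emph{Koszul} if $\Tor^\Lambda_{n,\ell}(\Lambda_0,\Lambda_0)=0$ for $n\ne\ell$, where $\ell$ is the internal degree.
These groups always vanish for $\ell<n$.

The \emph{distance algebra} $\DA(G)$ has basis $V\times V$, with $(x,y)$ in degree $d(x,y)$.
The product $(x,y)(y,z)$ equals $(x,z)$ when $d(x,y)+d(y,z)=d(x,z)$, and all other products of basis elements vanish.
Its reduced bar complex over $\F^V$ is $\MC(G)\otimes\F$.
Hence $G$ is $\F$-diagonal if and only if $\DA(G)$ is Koszul \cite{AI24,IM26}.

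\subsection{Change of rings}
The next lemma is standard; compare \cite[Chapter~2, Section~5]{PP05}.

\begin{lemma}\label{lem:change}
Let $\Lambda\to\Lambda'$ be a surjection of graded algebras that is bijective in degree $0$.
Suppose that $T_q=\Tor_q^\Lambda(\Lambda_0,\Lambda')$ is concentrated in internal degree $q$ for all $q$.
Then $\Lambda$ is Koszul if and only if $\Lambda'$ is.
\end{lemma}

\begin{proof}
Consider the spectral sequence
\[
E^2_{p,q}=\Tor^{\Lambda'}_p(T_q,\Lambda_0)\Longrightarrow\Tor^\Lambda_{p+q}(\Lambda_0,\Lambda_0).
\]
We have $T_0=\Lambda_0$, and $T_q$ is a sum of summands of $\Lambda_0$ placed in degree $q$.
So if $E^2_{p,0}$ is concentrated in degree $p$, then $E^2_{p,q}$ is concentrated in degree $p+q$.
Thus $\Lambda$ is Koszul if $\Lambda'$ is.

If $\Lambda'$ is not Koszul, take the least $p$ for which $E^2_{p,0}$ is nonzero in some degree $\ell>p$.
No differential enters this group.
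The differentials leaving it land in the groups $E^r_{p-r,r-1}$, which are concentrated in degree $p-1$.
Hence $\Tor^\Lambda_{p,\ell}(\Lambda_0,\Lambda_0)\ne0$.
\end{proof}

\section{Splittable graphs}\label{sec:split}

\subsection{The criterion}
Recall the notion of a splitting $(S',S'',R)$ from \eqref{eq:split}.

\begin{defi}
A graph is \emph{splittable} if there is a family $\cS$ of nonempty sets of vertices with the following properties.
\begin{enumerate}[(S1)]
\item $N[u]\in\cS$ for every vertex $u$.
\item Every $S\in\cS$ with $|S|\ge2$ has a splitting $(S',S'',R)$ with $S',S'',R\in\cS$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:split}
Every splittable graph is diagonal.
\end{thm}

\begin{proof}
Fix $\F$.
Let $B$ be the algebra of $V\times V$ matrices whose $(x,y)$-entry lies in $t^{d(x,y)}\F[t]$, graded by the degree in $t$.
The scalar $t$ is a central nonzerodivisor of degree $1$, and $B/tB\cong\DA(G)$ (compare \cite[Section~2.3]{CX26}).
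By Lemmas~\ref{lem:uct} and~\ref{lem:change}, it suffices to show that $B$ is Koszul.

For $\emptyset\ne S\subseteq V$, let $L(S)$ be the space of row vectors whose $x$-entry lies in $t^{d(S,x)}\F[t]$.
It is a graded right $B$-module by the triangle inequality.
Put $\tau_{n,\ell}(S)=\Tor^B_{n,\ell}(L(S),B_0)$.
We claim that $\tau_{n,\ell}(S)=0$ for $S\in\cS$ and $n\ne\ell$, and argue by lexicographic induction on $(\ell,|S|)$.

The claim is clear for $\ell<0$.
If $S=\{u\}$, then $L(S)$ is the $u$-th row of $B$, which is projective and generated in degree $0$.
Otherwise, choose a splitting as in (S2).
Then $L(S')+L(S'')=L(S)$, and \eqref{eq:split} says that $L(S')\cap L(S'')=tL(R)$.
The short exact sequence
\[
0\longrightarrow tL(R)\longrightarrow L(S')\oplus L(S'')\longrightarrow L(S)\longrightarrow0
\]
gives an exact sequence
\[
\tau_{n,\ell}(S')\oplus\tau_{n,\ell}(S'')\longrightarrow\tau_{n,\ell}(S)\longrightarrow\tau_{n-1,\ell-1}(R).
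\]
The outer terms vanish by induction, which proves the claim.

Since $1+d(N[u],x)=\max\{d(u,x),1\}$, the positive-degree part of $L(u)$ is $tL(N[u])$.
Therefore $\Tor^B_{n,\ell}(B_0,B_0)\cong\bigoplus_u\tau_{n-1,\ell-1}(N[u])$ for $n\ge1$.
By (S1), the algebra $B$ is Koszul.
\end{proof}

\subsection{Comparison with reducivity}
We recall the definition from \cite{MNST26}.
For $S\subseteq\Gamma(u)$, let $T_u(S)$ be the set of vertices $x$ with $d(u,x)=1+d(w,x)$ for some $w\in S$.
A graph is \emph{reducive} if there are families $\cR_u\subseteq2^{\Gamma(u)}$ with $\Gamma(u)\in\cR_u$ that satisfy the following.
Each nonempty $S\in\cR_u$ has an element $w$ with $S\setminus w\in\cR_u$ and
\begin{equation}\label{eq:red}
V=\bigl(T_u(w)\setminus T_u(S\setminus w)\bigr)\sqcup T_w(R)\qquad\text{for some }R\in\cR_w.
\end{equation}

\begin{prop}\label{prop:red}
Every reducive graph is splittable.
\end{prop}

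\begin{proof}
Let $\cS$ consist of the singletons and the sets $\{u\}\cup S$ with $S\in\cR_u$.
Then (S1) holds.
For $S\subseteq\Gamma(u)$, the distance $d(\{u\}\cup S,x)$ equals $d(u,x)-1$ on $T_u(S)$ and $d(u,x)$ elsewhere.

Given a nonempty $S\in\cR_u$, choose $w$ and $R$ as in \eqref{eq:red}, and put $S'=\{u\}\cup(S\setminus w)$.
We have
\[
d(S',x)\le d(u,x)\le d(w,x)+1,
\]
with equality throughout exactly on $T_u(w)\setminus T_u(S\setminus w)$.
Thus $\max\{d(S',x),d(w,x)\}$ is $d(w,x)+1$ on this set and $d(w,x)$ elsewhere.
By \eqref{eq:red}, this function equals $1+d(\{w\}\cup R,x)$.
So $(S',\{w\},\{w\}\cup R)$ is a splitting of $\{u\}\cup S$ within $\cS$.
\end{proof}

\begin{prop}\label{prop:strict}
Let $Y$ be any graph, not necessarily connected, whose vertices are partitioned into nonempty sets $Y_1$ and $Y_2$.
Add a $4$-cycle $(u,w_1,c,w_2)$, join $c$ to all of $Y$, and join $w_i$ to all of $Y_i$.
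The resulting graph is splittable but not reducive.
\end{prop}

\begin{proof}
The graph has diameter $2$.
In such a graph, a partition $S'\sqcup S''$ gives a splitting whenever $R=N[S']\cap N[S'']$ is dominating, since both sides of \eqref{eq:split} are then $1$ on $R$ and $2$ elsewhere.

Call the four pairs $\{w_1,w_2\}$, $\{u,c\}$, $\{w_1,c\}$, $\{w_2,c\}$ \emph{special}.
Each of them is dominating.
Every closed neighborhood contains a special pair, and so does $N[x]\cap N[y]$ for every special pair $\{x,y\}$.
Let $\cS$ consist of the singletons and all sets containing a special pair.
A special pair $\{x,y\}$ has the splitting $(\{x\},\{y\},N[x]\cap N[y])$.
If $S$ properly contains a special pair, choose $x\in S$ outside that pair and use $(S\setminus x,\{x\},N[x])$.
Hence the graph is splittable.

Suppose that it is reducive.
Removing one element from $\Gamma(u)$ leaves a singleton in $\cR_u$, say $\{w_1\}$.
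Then $V=T_u(w_1)\sqcup T_{w_1}(R)$ for some $R\subseteq\Gamma(w_1)$.
All neighbors of $w_1$ except $u$ lie in $T_u(w_1)$, and $R\subseteq T_{w_1}(R)$, so $R\subseteq\{u\}$.
A vertex of $Y_2$ is at distance $2$ from both $u$ and $w_1$.
It therefore belongs to neither part, a contradiction.
\end{proof}

\subsection{Extended bipartite doubles}
The \emph{extended bipartite double} $\widetilde G$ of $G$ has vertex set $V\times\Z/2$, with $(x,i)$ adjacent to $(y,i+1)$ whenever $d(x,y)\le1$.
The distance from $(x,i)$ to $(y,j)$ is the least $n\ge d(x,y)$ with $n\equiv j-i\pmod 2$.
In particular, if $G$ has diameter $2$, then $\widetilde G$ is bipartite of diameter $3$.

\begin{prop}\label{prop:double}
A graph $G$ is $\F$-diagonal if and only if $\widetilde G$ is.
\end{prop}

\begin{proof}
Put $\Lambda=\DA(\widetilde G)$ and $t=\sum_{x,i}((x,i),(x,i+1))\in\Lambda_1$.
Call a basis element $((x,i),(y,j))$ \emph{tight} if $d(x,y)\equiv j-i\pmod2$, and let $J$ be the span of the other basis elements.
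Multiplication by $t$ on either side maps the tight elements bijectively onto the others, and it kills $J$.
Hence $J=\Lambda t=t\Lambda$ is an ideal, and
\[
\cdots\xrightarrow{\ \cdot t\ }\Lambda\xrightarrow{\ \cdot t\ }\Lambda\longrightarrow\Lambda/J\longrightarrow0
\]
is a free resolution whose $q$-th term is generated in degree $q$.
By Lemma~\ref{lem:change}, $\Lambda$ is Koszul if and only if $\Lambda/J$ is.

The tight elements form a basis of $\Lambda/J$, and composable ones multiply by the same rule as the underlying pairs in $\DA(G)$.
A composable sequence of them is determined by the underlying sequence in $G$ and the initial parity.
So the reduced bar complex of $\Lambda/J$ is the sum of two copies of $\MC(G)\otimes\F$.
\end{proof}

\section{Quadratic systems and graphs of diameter $2$}\label{sec:real}

\subsection{The realization theorem}
A \emph{quadratic system} $\rho$ consists of a finite set $X$ and nonempty subsets $\rho_1,\dots,\rho_r$ of $X\times X$, where $r\ge1$.
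Its \emph{Shafarevich complex} $K(\rho)$ is the free $\F$-algebra on $X$, in degree $0$, and on symbols $g_1,\dots,g_r$, in degree $1$.
The differential is the graded derivation with
\[
\delta a=0\quad(a\in X),\qquad \delta g_i=\sum_{(a,b)\in\rho_i}ab.
\]
We call a complex \emph{inert} if its homology vanishes in positive degrees.
The system $\rho$ is \emph{inert over $\F$} if $K(\rho)$ is inert.
By the K\"unneth formula, a tensor product of inert complexes is inert.

\begin{thm}\label{thm:real}
From a quadratic system $\rho$ one can compute a graph $G$ of diameter $2$ such that, for every $\F$, the graph $G$ is $\F$-diagonal if and only if $\rho$ is inert over $\F$.
\end{thm}

The theorem follows from Propositions~\ref{prop:digraph} and~\ref{prop:hub} below.
They pass through an intermediate object, in which relations are imposed only on selected pairs of vertices.

\begin{defi}
A \emph{marked digraph} $\cD$ consists of a finite nonempty set $V$, a set of \emph{arcs} $A\subseteq V\times V$, and a set of \emph{marked pairs} $\cM\subseteq V\times V$.
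Each marked pair must be joined by a directed path of length $2$.
\end{defi}

To a marked pair $(x,y)$ we attach a new arrow $[x,y]$ from $x$ to $y$, called a \emph{gap}.
A \emph{word} is a composable sequence of arcs and gaps, and there is a trivial word at each vertex.
Arcs have length $1$ and degree $0$, while gaps have length $2$ and degree $1$.
We write $(x_0,\dots,x_n)$ for the product of the arcs $(x_{i-1},x_i)$.

Let $K(\cD)$ be the path algebra over $\F$ with the words as a basis.
Its differential is the graded derivation that kills arcs and satisfies
\[
\delta[x,y]=\sum_{z:\ (x,z),(z,y)\in A}(x,z,y).
\]
The complex $K(\cD)$ is the direct sum of the subcomplexes with fixed endpoints and fixed length.
We call these its \emph{components}.

For a graph $G$ of diameter $2$, let $\cD(G)$ have the ordered pairs at distance $1$ as arcs and those at distance $2$ as marked pairs.

\begin{lemma}\label{lem:diam2}
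A graph $G$ of diameter $2$ is $\F$-diagonal if and only if $K(\cD(G))$ is inert.
\end{lemma}

\begin{proof}
Words of length $\ell$ and degree $k$ correspond to the basis of $\MC_{\ell-k,\ell}(G)$.
Suppose that the $i$-th letter of a word is a gap, and that the part before it has length $p$ and degree $j$.
Then $p=i-1+j$.
Filling this gap has sign $(-1)^j$ in $\delta$, and sign $(-1)^i=(-1)^j(-1)^{p+1}$ in the transpose of the magnitude differential.
Filling a gap does not change $p$ for the other gaps.
So multiplying each word by the product of the signs $(-1)^{p+1}$ over its gaps identifies the two differentials.
Thus the length-$\ell$ part of $H_k(K(\cD(G)))$ is dual to $\MH_{\ell-k,\ell}(G;\F)$.
\end{proof}

\subsection{From quadratic systems to marked digraphs}
We use a relative form of Anick's criterion on leading terms without overlaps \cite[Theorem~3.2]{Ani82}.

\begin{lemma}\label{lem:cancel}
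Let $\cM_0$ be a set of gaps of $\cD$.
Give the arcs nonnegative integer weights, and extend them additively to paths.
Assume the following.
\begin{enumerate}[(i)]
\item For each $g\in\cM_0$, the sum $\delta g$ has a unique term $\lambda(g)$ of largest weight.
\item No arc is both the first arc of some $\lambda(g)$ and the second arc of some $\lambda(g')$.
\end{enumerate}
Call a word \emph{normal} if it contains neither $g$ nor $\lambda(g)$ as a subword for any $g\in\cM_0$.
Let $\overline K$ be the quotient of $K(\cD)$ by the ideal generated by all $g$ and $\delta g$ with $g\in\cM_0$.
Then the normal words form a basis of $\overline K$, and $K(\cD)\to\overline K$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The substitutions $\lambda(g)\mapsto\lambda(g)-\delta g$ lower the weight and have no ambiguities by (ii).
The diamond lemma \cite{Ber78} gives the first assertion.

Give each $g\in\cM_0$ the weight of $\lambda(g)$.
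Give every other gap a weight larger than those of all terms of its differential.
Filter both complexes by weight; the filtrations are finite in each length.
The associated graded differential sends $g$ to $\lambda(g)$ for $g\in\cM_0$ and kills the other gaps.
In particular, it is zero on normal words.

By (ii), the occurrences of the subwords $g$ and $\lambda(g)$ in a word are disjoint, and exchanging $g$ with $\lambda(g)$ creates no further occurrence.
So the nonnormal words span a sum of tensor products, each having an acyclic factor $\F g\to\F\lambda(g)$.
The associated graded projection fixes the normal words and kills the others.
It is therefore a quasi-isomorphism, and so is the projection itself.
\end{proof}

\begin{prop}\label{prop:digraph}
From a quadratic system $\rho$ one can compute a marked digraph $\cD$ such that, over every $\F$, the complex $K(\cD)$ is inert if and only if $K(\rho)$ is.
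\end{prop}

\begin{proof}
The construction passes each monomial along a chain of auxiliary vertices, one for each relation.

\smallskip\noindent\textbf{Step 1: The digraph.}
Let $m=(a,b)$ range over $X\times X$.
The vertices are a base vertex $o$, the elements of $X$, and further vertices
\[
c_1,\dots,c_{r+1},\qquad e_m,\qquad f_0,\dots,f_r,\qquad s_{i,m}\quad(0\le i\le r).
\]
To each $s=s_{i,m}$ associate four vertices
\[
(p,p',q,q')=
\begin{cases}
(a,\ c_1,\ b,\ e_m)&\text{if }i=0,\\
(c_i,\ c_{i+1},\ e_m,\ f_i)&\text{if }i\ge1\text{ and }m\in\rho_i,\\
(c_i,\ c_{i+1},\ e_m,\ f_0)&\text{if }i\ge1\text{ and }m\notin\rho_i.
\end{cases}
\]
The arcs are $(o,a)$ and $(a,o)$ for $a\in X$, all $(o,c_i)$, $(e_m,o)$, $(f_i,o)$, and the arcs $(p,s)$, $(p',s)$, $(s,q)$, $(s,q')$ for each $s$.
We mark $(o,s)$, $(s,o)$, and $(p,q)$ for each $s$; these gaps form $\cM_0$.
We also mark $(c_i,f_i)$ for $1\le i\le r$.
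Listing the paths of length $2$ gives, for $1\le i\le r$,
\begin{equation}\label{eq:gaps}
\begin{aligned}
\delta[o,s]&=(o,p',s)+(o,p,s),\\
\delta[s,o]&=(s,q',o)+(s,q,o),\\
\delta[a,b]&=(a,s_{0,m},b)+(a,o,b),\\
\delta[c_i,e_m]&=(c_i,s_{i,m},e_m)+(c_i,s_{i-1,m},e_m),
\end{aligned}
\end{equation}
and $\delta[c_i,f_i]=\sum_{m\in\rho_i}(c_i,s_{i,m},f_i)$.

Give weight $0$ to the arcs incident with $o$.
For $s=s_{i,m}$, give weight $2i+1$ to $(p,s)$ and $(s,q)$, and weight $2i+2$ to $(p',s)$ and $(s,q')$.
In each line of \eqref{eq:gaps}, the first term is the heavier one.
The leading paths are thus $(o,p',s)$, $(s,q',o)$, and $(p,s,q)$, and they satisfy condition (ii) of Lemma~\ref{lem:cancel}.
So we may replace $K(\cD)$ by $\overline K$, in which the four sums in \eqref{eq:gaps} vanish.

\smallskip\noindent\textbf{Step 2: Loops at $o$.}
In a normal word, $c_i$ can be entered only from $o$, and $e_m$ and $f_i$ can be left only towards $o$.
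Consider a normal word from $o$ to $o$.
It cannot enter a vertex $s$ from $p'$, leave $s$ towards $q'$, or contain $(p,s,q)$.
Hence it avoids all vertices $s$.
No leading path has $o$ as its middle vertex, so the subalgebra $K_o$ of loops at $o$ is free on
\[
\hat a=(o,a,o)\quad(a\in X),\qquad \hat g_i=(o,c_i)[c_i,f_i](f_i,o)\quad(1\le i\le r).
\]
Put $y_{i,m}=(o,p,s_{i,m},q,o)$.
The relations \eqref{eq:gaps} give
\[
y_{0,m}=-\hat a\hat b,\qquad y_{1,m}=-y_{0,m},\qquad y_{i,m}=y_{i-1,m}\quad(i\ge2).
\]
Therefore
\[
\delta\hat g_i=-\sum_{m\in\rho_i}y_{i,m}=-\sum_{(a,b)\in\rho_i}\hat a\hat b,
\]
and $K_o\cong K(\rho)$.

\smallskip\noindent\textbf{Step 3: The remaining words.}
Let $U_0$ be the span of the normal words that avoid $o$.
Let $U_-$ be the span of those that meet $o$ exactly once, at their end, and $U_+$ the span of those that meet $o$ exactly once, at their start.
Both $U_-$ and $U_+$ contain the trivial word at $o$.
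The only words of positive degree in $U_0$, $U_+$, and $U_-$ are, respectively, those on the left below:
\begin{align*}
\delta[c_i,f_i]&=\sum_{m\in\rho_i}(c_i,s_{i,m},f_i),\\
\delta\bigl((o,c_i)[c_i,f_i]\bigr)&=\sum_{m\in\rho_i}(o,c_i,s_{i,m},f_i),\\
\delta\bigl([c_i,f_i](f_i,o)\bigr)&=
\begin{cases}
\sum_{m\in\rho_i}(c_i,s_{i-1,m},e_m,o)&\text{if }i\ge2,\\
-\sum_{m=(a,b)\in\rho_1}(c_1,s_{0,m},b,o)&\text{if }i=1.
\end{cases}
\end{align*}
Each right-hand side is a nonempty sum of distinct normal words in the same space, and different indices $i$ give different endpoints.
So $U_0$, $U_+$, and $U_-$ are inert subcomplexes, and $U_\pm$ have nonzero homology in degree $0$.
Cutting words at their first and last visits to $o$ gives
\[
\overline K\cong U_0\oplus(U_-\otimes K_o\otimes U_+).
\]
The K\"unneth formula completes the proof.
\end{proof}

\subsection{From marked digraphs to graphs}
In a graph of diameter $2$, every pair of distinct nonadjacent vertices is marked.
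We neutralize the unwanted pairs by adding a large clique.

\begin{prop}\label{prop:hub}
From a marked digraph $\cD$ one can compute a graph $G$ of diameter $2$ such that, for every $\F$, the graph $G$ is $\F$-diagonal if and only if $K(\cD)$ is inert.
\end{prop}

\begin{proof}
We proceed in five steps.

\smallskip\noindent\textbf{Step 1: Symmetrization.}
Let $G_0$ be the possibly disconnected graph on $V_0=V\times\Z/5$ with an edge $\{(x,j),(y,j+1)\}$ for each arc $(x,y)$ and each $j$.
Let $\cD_0$ have both orientations of these edges as arcs.
For $(x,y)\in\cM$ and each $j$, mark the pair $((x,j),(y,j+2))$ and its reverse.
Marked pairs of $\cD_0$ consist of distinct nonadjacent vertices.
Put $K_0=K(\cD_0)$.

Call a letter \emph{forward} if it changes $j$ by $1$ or $2$, and \emph{backward} if it changes $j$ by $-1$ or $-2$.
The differential of a forward gap involves only forward arcs, and likewise for backward gaps.
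So the forward words span five copies of $K(\cD)$.
The backward words do too, by reversal, with the sign $(-1)^{k(k-1)/2}$ in degree $k$.
Cutting words into maximal forward and backward runs expresses $K_0$ as a sum of tensor products of components of $K(\cD)$, and every component occurs as a summand.
Hence $K_0$ is inert if and only if $K(\cD)$ is.

\smallskip\noindent\textbf{Step 2: The graph.}
Call the elements of $V_0$ \emph{core vertices}.
For each unmarked two-element subset $\{x,y\}$ of $V_0$, adjacent or not, add a vertex $h_{xy}$ joined to $x$ and $y$.
Call the new vertices \emph{hubs}, and join every two of them.
This defines $G$.

Let $\cH(x)$ be the set of hubs adjacent to the core vertex $x$.
It is nonempty, and
\begin{equation}\label{eq:hubs}
\cH(x)\cap\cH(y)=\emptyset\iff(x,y)\text{ is marked in }\cD_0.
\end{equation}
Marked pairs have a common neighbor in $G_0$, so $G$ has diameter $2$.
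Put $K=K(\cD(G))$.
By \eqref{eq:hubs}, $K_0$ is a subcomplex of $K$.
By Lemma~\ref{lem:diam2}, it remains to show that $K$ is inert if and only if $K_0$ is.

Write $\delta=\delta_0+\delta_1$, where $\delta_0$ fills gaps with hubs and $\delta_1$ fills them with core vertices.
Filter $K$ by the number of visits of a word to core vertices.
This filtration is finite in each length.
Its spectral sequence has first page $E^1=H(K,\delta_0)$, with differential induced by $\delta_1$.

\smallskip\noindent\textbf{Step 3: The first page.}
A \emph{piece} is a nontrivial word all of whose interior vertices are hubs.
Every nontrivial word factors uniquely into pieces that meet at core vertices.
Let $C_\ell(x,y)$ be the complex spanned by the pieces of length $\ell$ from $x$ to $y$, with differential $\delta_0$.
We find its homology in positive degrees.

For $\ell=1$ there are no gaps.
For $\ell=2$, the only possible word of positive degree is $[x,y]$.
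It is a $\delta_0$-cycle exactly when no hub is adjacent to both $x$ and $y$, that is, when it is a gap of $\cD_0$.

Suppose that $\ell\ge4$, or that $\ell=3$ and one of $x,y$ is a hub.
Distinct hubs are adjacent, so a gap can occur only at an end of the piece that is a core vertex.
Then $C_\ell(x,y)$ is a sum of tensor products whose factors are spanned by a path of hubs or have the form $C_2(x,h)$ or $C_2(h,y)$ with $h$ a hub.
Hence it is inert.

Finally, let $\ell=3$ and let $x,y$ be core vertices.
A chain of positive degree has the form
\[
\sum_{h\in\cH(y)\setminus\cH(x)}\alpha_h\,[x,h](h,y)+\sum_{k\in\cH(x)\setminus\cH(y)}\beta_k\,(x,k)[k,y].
\]
Set $\alpha_h=\beta_h=0$ for $h\in\cH(x)\cap\cH(y)$.
The chain is a cycle exactly when $\alpha_h+\beta_k=0$ for all distinct $h\in\cH(y)$ and $k\in\cH(x)$.
If $x$ and $y$ have a common hub, this forces the chain to vanish.
Otherwise $g=[x,y]$ is a gap of $\cD_0$, and the cycles are the multiples of
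\[
\dot g=\sum_{h\in\cH(y)}[x,h](h,y)-\sum_{k\in\cH(x)}(x,k)[k,y].
\]

For an arc $a=(x,y)$ of $\cD_0$, put $\dot a=(x,h_{xy},y)$.
Its class in $H_0(C_2(x,y))$ is nonzero, since there is no gap $[x,y]$.
For a gap $g=[x,y]$ of $\cD_0$, we have
\[
\delta_1\dot g=\sum_{z\in\Gamma(x)\cap V_0}\ \sum_{h\in\cH(z)\cap\cH(y)}(x,z,h,y)-\sum_{z\in\Gamma(y)\cap V_0}\ \sum_{h\in\cH(x)\cap\cH(z)}(x,h,z,y).
\]
In the first sum, $z\ne y$.
If $z$ is not adjacent to $y$, then the inner sum is $(x,z)\,\delta_0[z,y]$, which vanishes in $E^1$.
The second sum is treated in the same way.
Thus, in $E^1$,
\begin{equation}\label{eq:dot}
\delta_1g=\sum ab,\qquad \delta_1\dot g=\sum(a\dot b-\dot ab),
\end{equation}
where both sums run over the paths $ab$ of length $2$ from $x$ to $y$ in $\cD_0$.

Let $K'$ be the path algebra on the letters $a,g$ of $\cD_0$ and their dotted copies $\dot a,\dot g$, with the differential \eqref{eq:dot}.
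Extend these classes to bases of the homologies of the complexes $C_\ell(x,y)$.
The additional basis elements have degree $0$, so $\delta_1$ kills them.
By the K\"unneth formula, the products of basis elements meeting at core vertices, together with the trivial words, form a basis of $E^1$.
Cutting at the additional elements shows that $E^1$ is a sum of tensor products of components of $K'$ and one-dimensional complexes in degree $0$.

\smallskip\noindent\textbf{Step 4: The complex $K'$.}
We use the usual description of noncommutative differential forms (compare \cite{CQ95}).
Let $K_0^+$ be the span of the nontrivial words of $K_0$, and write $|v|$ for the length of a word $v$.
Define $D\colon K_0^+\to K'$ by $D(e)=\dot e$ on letters and
\[
D(uv)=(-1)^{|v|}D(u)v+uD(v).
\]
By \eqref{eq:dot}, $D$ commutes with the differentials on letters.
Since $D$ preserves degree and $\delta$ preserves length, it commutes with them on all words.
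So we obtain a chain map
\begin{gather*}
K_0\otimes(K_0^+)^{\otimes n}\longrightarrow K',\\
u_0\otimes u_1\otimes\dots\otimes u_n\longmapsto u_0D(u_1)\cdots D(u_n),
\end{gather*}
where the tensor products are taken over $\F^{V_0}$.

One term of the image has a dot on the first letter of each of $u_1,\dots,u_n$, and its coefficient is $\pm1$.
In all other terms, some dots have moved to the right.
Every word with $n$ dots arises exactly once as the distinguished term, by cutting before its dotted letters.
By triangularity, the map is an isomorphism onto the span of the words with $n$ dots.

\smallskip\noindent\textbf{Step 5: Conclusion.}
By Steps 3 and 4, the length-$\ell$ part of $E^1$, for $\ell>0$, is the direct sum of two complexes.
The first is the length-$\ell$ part of $K_0$.
The second is a sum of tensor products of components of $K_0$ of length less than $\ell$ and complexes concentrated in degree $0$.

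If $K_0$ is inert, then $E^2$ is concentrated in degree $0$, so $K$ is inert.
Otherwise, let $\ell$ be the least length in which $K_0$ has homology of positive degree.
In length $\ell$, the positive-degree part of $E^2$ is exactly this homology.
Its classes are represented by $\delta$-cycles in the subcomplex $K_0$ of $K$, so all later differentials vanish on them.
The later differentials also vanish in degree $0$.
Hence the spectral sequence degenerates at $E^2$ in length $\ell$, and $K$ is not inert.
\end{proof}

\section{Undecidability}\label{sec:undec}

The goal of this section is the following theorem, which yields Theorems~\ref{B} and~\ref{D} together.

\subsection{Encoding computably enumerable sets}

\begin{thm}\label{thm:encode}
From a program that enumerates a set $\cZ\subseteq\Z_{\ge0}$, one can compute a graph $G$ of diameter $2$ such that, for every $\F$,
\[
G\text{ is $\F$-diagonal}\iff\text{no element of $\cZ$ is zero in $\F$}.
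\]
\end{thm}

By Theorem~\ref{thm:real}, it suffices to construct a quadratic system with the corresponding property.
Its letters will represent a head and the tape symbols on the two sides of the head.
For such systems, inertness is a question of linear independence.

\begin{lemma}\label{lem:head}
Suppose that $X=X_L\sqcup X_H\sqcup X_R$ and that every $\rho_i$ is contained in $(X_L\times X_H)\cup(X_H\times X_R)$.
Then $\rho$ is inert over $\F$ if and only if the elements
\[
u\,(\delta g_i)\,v\qquad(u\in X_L^*,\ 1\le i\le r,\ v\in X_R^*)
\]
are linearly independent over $\F$.
\end{lemma}

\begin{proof}
A \emph{block} is a word $uhv$ with $u\in X_L^*$, $h\in X_H\cup\{g_1,\dots,g_r\}$, and $v\in X_R^*$.
The blocks span a subcomplex $C$ in degrees $0$ and $1$, and the stated condition says that $C$ is inert.

Every word factors uniquely as $z_0b_1z_1\cdots b_nz_n$, where the $b_j$ are blocks and the $z_j$ are words in $X_L\cup X_R$ with the following property.
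The word $z_j$ does not begin with a letter of $X_R$ if $j>0$, and does not end with a letter of $X_L$ if $j<n$.
These conditions do not involve the blocks.
Hence $K(\rho)$ is a direct sum of tensor powers of $C$, and $C$ itself is one of the summands.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:encode}}\leavevmode

\smallskip\noindent\textbf{Step 1: A local rule.}
From the given program, construct a deterministic Turing machine with cells $0,1,2,\dots$ and a distinguished state, as follows.
Started at cell $0$ of the blank tape, it simulates the enumeration and never stops.
Whenever a number $z$ is produced, it walks to cell $z$, enters the distinguished state there for one step, and resumes.
Thus $\cZ$ is the set of cells scanned in the distinguished state.

Encode the configuration at time $k$ as an infinite word $\gamma_k$ over a finite alphabet $\Sigma_0$, by attaching the state to the scanned symbol.
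Call a letter a \emph{signal} if it carries the distinguished state.
Put $\Sigma=\Sigma_0\sqcup\{\#,\new\}$, and define $f\colon\Sigma^3\to\Sigma$ by the following conditions.
\begin{itemize}
\item $f(\#,\#,\new)$ is the first letter of $\gamma_0$, and $f(a,\new,\new)$ is the blank symbol.
\item $f(\#,\#,a)=\#$ for $a\ne\new$.
\item For $b,c\in\Sigma_0$ and $a\in\Sigma_0\cup\{\#\}$, the letter $f(a,b,c)$ is the next content of a cell that contains $b$ and has neighbors $a$ and $c$. Here $a=\#$ indicates the left end of the tape.
\end{itemize}
Values not determined by these conditions are arbitrary.

For a finite or infinite word $w=w_0w_1\cdots$, let $\theta(w)$ be the word of the same length with
\[
\theta(w)_j=f(w_{j-2},w_{j-1},w_j),\qquad w_{-2}=w_{-1}=\#.
\]
Then $\theta$ commutes with taking prefixes, and $\theta^{k+1}(\new^\infty)=\#^k\gamma_k$ for $k\ge0$.

\smallskip\noindent\textbf{Step 2: A counting automaton.}
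Consider the nondeterministic automaton with states $0,1,2$, initial state $0$, and accepting states $0$ and $2$.
On a letter that is not a signal, each state may stay unchanged; if the letter is also different from $\#$, then $0$ may instead move to $1$.
On a signal, the only moves are $1\to2$ and $2\to2$.

Let $\nu(w)$ be the number of accepting runs on a finite word $w$.
If $w$ contains no signal, then $\nu(w)=1$.
Otherwise, $\nu(w)$ is the number of letters different from $\#$ before the first signal.
Consequently,
\begin{equation}\label{eq:values}
\{\nu(\theta^k(\new^n))\mid k,n\ge0\}=\cZ\cup\{1\}.
\end{equation}

\smallskip\noindent\textbf{Step 3: The quadratic system.}
Put $Q=\Sigma^2\times\{0,1,2\}$ and $q_0=(\#,\#,0)$.
Call an element of $Q$ accepting if its last entry is accepting.
Take two copies $a^L,a^R$ of each $a\in\Sigma$, and set
\begin{gather*}
X_L=\{\lend\}\cup\{a^L\mid a\in\Sigma\},\qquad X_R=\{\rend,\used\}\cup\{a^R\mid a\in\Sigma\},\\
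X_H=Q\sqcup\{\alpha,\beta,\eta\}.
\end{gather*}
Consider the following rules, where $a,b,c\in\Sigma$, $q\in Q$, and $e\in\{\rend,\used\}$:
\[
\begin{array}{lrcl}
(1)&\alpha\,\new^R&\longrightarrow&\new^L\,\alpha,\\[2pt]
(2)&\alpha\,\rend&\longrightarrow&\beta\,\rend,\\[2pt]
(3)&a^L\,\beta&\longrightarrow&\beta\,a^R,\\[2pt]
(4)&\lend\,\beta&\longrightarrow&\lend\,q_0,\\[2pt]
(5)&(a,b,i)\,c^R&\longrightarrow&\sum_{i'}f(a,b,c)^L\,(b,c,i'),\\[2pt]
(6)&q\,e&\longrightarrow&\eta\,e\ \text{ if $q$ is accepting, and $0$ otherwise},\\[2pt]
(7)&a^L\,\eta&\longrightarrow&\beta\,\used.
\end{array}
\]
The sum in (5) runs over the moves $i\to i'$ of the automaton on the letter $c$.
Thus the head sweeps to the right while applying $\theta$ and running the automaton.
It then erases the last letter and returns.

For each rule, take as a relation the sum of its two sides.
Add one more relation, the monomial $\lend\alpha$.
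Each relation is a nonempty sum of distinct monomials, and the resulting system $\rho$ satisfies the hypothesis of Lemma~\ref{lem:head}.

\smallskip\noindent\textbf{Step 4: Normal forms.}
Let $W$ be the vector space with basis $X_L^*X_HX_R^*$.
At most one rule applies to each basis word, since $\alpha$ and the elements of $Q$ act on their right neighbor, while $\beta$ and $\eta$ act on their left neighbor.

Every sequence of rule applications terminates.
Indeed, the rules preserve length, rule (7) increases the number of letters $\used$, and the other rules preserve that number.
Without rule (7), the head can only advance through the phases $\alpha,\beta,Q,\eta$ in this order, and within a phase it moves in one direction.

It follows by triangularity that the elements $u(\delta g_i)v$ coming from the rules are linearly independent.
The quotient $\overline W$ of $W$ by their span has a basis consisting of the \emph{terminal} words, those to which no rule applies.
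In $\overline W$, each application of a rule contributes a sign $-1$.
By Lemma~\ref{lem:head}, $\rho$ is inert over $\F$ if and only if the words
\[
u\,\lend\,\alpha\,v\qquad(u\in X_L^*,\ v\in X_R^*)
\]
have linearly independent images in $\overline W$.

Write $v=(\new^R)^nv'$ with $n$ maximal.
If $v'$ does not begin with $\rend$, then the image is the signed terminal word
\begin{equation}\label{eq:stuck}
\pm\,u\,\lend\,(\new^L)^n\,\alpha\,v'.
\end{equation}
Suppose that $v'=\rend v''$.
Rules (1)--(4) turn the word into $\pm u\,\lend\,q_0\,(\new^R)^n\,\rend\,v''$.
For $w\in\Sigma^*$ and $e\in\{\rend,\used\}$, rules (5) and (6) give
\[
\lend\,q_0\,w^R\,e=(-1)^{|w|+1}\nu(w)\;\lend\,\theta(w)^L\,\eta\,e.
\]
If $w$ is nonempty, let $w'$ be $\theta(w)$ with its last letter deleted.
Rules (7), (3), and (4) then turn the last word into $\pm\,\lend\,q_0\,(w')^R\,\used\,e$.
After $n+1$ sweeps, we reach the multiple
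\begin{equation}\label{eq:final}
\pm N_n\;u\,\lend\,\eta\,\used^n\,\rend\,v'',\qquad N_n=\prod_{k=0}^n\nu\bigl(\theta^k(\new^{n-k})\bigr),
\end{equation}
of a terminal word.

The terminal word in \eqref{eq:stuck} or \eqref{eq:final} determines $u$ and $v$.
Hence the images are linearly independent if and only if every $N_n$ is nonzero in $\F$.
By \eqref{eq:values}, this holds exactly when no element of $\cZ$ is zero in $\F$.
All the constructions are effective, so Theorem~\ref{thm:real} completes the proof.\qed

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{B}]
A graph that is not diagonal can be recognized by computing its magnitude homology groups one after another.
The same is true over $\F$, where we compute over the prime field.
So the problems belong to $\Pi^0_1$.

Given a Turing machine, let $\cZ=\{0\}$ if it halts on the empty input and $\cZ=\emptyset$ otherwise.
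A program enumerating $\cZ$ can be computed from the machine.
Let $G$ be the graph given by Theorem~\ref{thm:encode}.
If the machine halts, then $G$ is not $\F$-diagonal for any $\F$.
If it does not halt, then $G$ is $\F$-diagonal for every $\F$, and hence diagonal.
This proves (i).
Replacing $G$ by $\widetilde G$ and applying Proposition~\ref{prop:double} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
If $0\in\operatorname{Bad}(G)$, then $\operatorname{Bad}(G)$ contains all characteristics by Lemma~\ref{lem:uct}.
Otherwise it is a set of primes, which we can enumerate by computing all the groups $\MH_{n,\ell}(G;\F_p)$.
Conversely, apply Theorem~\ref{thm:encode} to $\cZ=\{0\}$ or to the given computably enumerable set of primes.

When $\cZ$ is the set of all primes, the graph is $\mathbb{Q}$-diagonal but is not $\F_p$-diagonal for any $p$.
By the universal coefficient theorem, its integral magnitude homology has $p$-torsion for every $p$.
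\end{proof}

\begin{coro}\label{cor:limits}\leavevmode
\begin{enumerate}[(i)]
\item Every computably enumerable class of diagonal graphs omits infinitely many diagonal graphs of diameter $2$.
\item There is no computable function $F$ such that every nondiagonal graph $G$ of diameter $2$ has $\MH_{n,\ell}(G)\ne0$ for some $n\le F(|V|)$ and $\ell\ne n$.
\end{enumerate}
\end{coro}

\begin{proof}
If (i) failed, then the diagonal graphs of diameter $2$ would be computably enumerable.
The nondiagonal ones are computably enumerable as well, so the problem in Theorem~\ref{B}(i) would be decidable.
For (ii), note that $\MC_{n,\ell}(G)=0$ for $\ell>2n$ when $G$ has diameter $2$.
Such a function $F$ would therefore reduce diagonality to a finite computation.
\end{proof}

Part (i) applies to the reducive graphs, to the splittable graphs, and to any class of diagonal graphs whose members admit finite certificates that can be checked mechanically.
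It does not exclude a decidable characterization within a restricted class.
For instance, we do not know whether diagonality is decidable for the meshed graphs considered in \cite{MNST26}.

\begin{thebibliography}{MNST26}

\bibitem[Ani82]{Ani82}
D.~J. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem[Ani85]{Ani85}
D.~J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. (2) \textbf{122} (1985), 87--112.

\bibitem[Ani86]{Ani86}
D.~J. Anick, \emph{A loop space whose homology has torsion of all orders}, Pacific J. Math. \textbf{123} (1986).

\bibitem[AI24]{AI24}
Y.~Asao and S.~O. Ivanov, \emph{Magnitude homology is a derived functor}, preprint, 2024.

\bibitem[Ber78]{Ber78}
G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[BK21]{BK21}
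R.~Bottinelli and T.~Kaiser, \emph{Magnitude homology, diagonality, and median spaces}, Homology Homotopy Appl. \textbf{23} (2021).

\bibitem[CX26]{CX26}
A.~Chan and B.~Xing, \emph{On representation-theoretic and homological properties of distance algebras of finite graphs}, arXiv:2611.22478.

\bibitem[CTV01]{CTV01}
A.~Conca, N.~V. Trung, and G.~Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. \textbf{89} (2001).

\bibitem[CQ95]{CQ95}
J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem[Gu18]{Gu18}
Y.~Gu, \emph{Graph magnitude homology via algebraic Morse theory}, arXiv:1809.07240.

\bibitem[Hep22]{Hep22}
R.~Hepworth, \emph{Magnitude cohomology}, Math. Z. \textbf{301} (2022).

\bibitem[HW17]{HW17}
R.~Hepworth and S.~Willerton, \emph{Categorifying the magnitude of a graph}, Homology Homotopy Appl. \textbf{19} (2017), 31--60.

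\bibitem[IM26]{IM26}
S.~O. Ivanov and L.~Mukoseev, \emph{On diagonal digraphs, Koszul algebras and triangulations of homology spheres}, arXiv:2405.04748.

\bibitem[KY21]{KY21}
R.~Kaneta and M.~Yoshinaga, \emph{Magnitude homology of metric spaces and order complexes}, Bull. Lond. Math. Soc. \textbf{53} (2021).

\bibitem[Koi26]{Koi26}
J.~Koizumi, \emph{Magnitude homology of tope graphs}, arXiv:2607.11863.

\bibitem[Lei19]{Lei19}
T.~Leinster, \emph{The magnitude of a graph}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 247--264.

\bibitem[MNST26]{MNST26}
R.~Misawa, Y.~Nishimura, T.~Saito, and Y.~Tanaka, \emph{Combinatorial criteria for diagonality in magnitude homology}, arXiv:2611.36993.

\bibitem[Olt07]{Olt07}
A.~Olteanu, \emph{Constructible ideals}, arXiv:0711.1769.

\bibitem[PP05]{PP05}
A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

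\bibitem[SS21]{SS21}
R.~Sazdanovic and V.~Summers, \emph{Torsion in the magnitude homology of graphs}, J. Homotopy Relat. Struct. \textbf{16} (2021).

\bibitem[TY23]{TY23}
Y.~Tajima and M.~Yoshinaga, \emph{Magnitude homology of graphs and discrete Morse theory on Asao--Izumihara complexes}, arXiv:2110.02458.

\end{thebibliography}

\end{document}
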